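\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\cgst}{\textsc{congest}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\title{Hardness of Exact Distributed Optimization via Rainbow Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bachrach, Censor-Hillel, Dory, Efron, Leitersdorf and Paz proved that minimum
dominating set, Hamiltonian path, Steiner tree and weighted max-cut each need
$\tilde\Omega(n^2)$ rounds in the \cgst{} model. We give a short proof of all
four bounds. Set disjointness is encoded once, as the existence of a path that
sees every color in a layered graph built from binary trees. Each bound then
follows by a reduction that uses only the layers, the arcs and the colors.

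The proof gives $\Omega(n^2/\log^2 n)$ rounds throughout. This matches the
original bounds for dominating set, Steiner tree and max-cut. It improves the
original $\Omega(n^2/\log^4 n)$ for Hamiltonian paths and cycles and for the
minimum 2-edge-connected spanning subgraph.
\end{abstract}

\section{Introduction}

In the \cgst{} model, the $n$ vertices of a graph work in synchronous rounds
and send $O(\log n)$ bits over each edge per round. Local computation is free,
so a graph problem can be solved in $O(n^2)$ rounds by gathering the input at
one vertex. For which problems is this essentially the best one can do?

Censor-Hillel, Khoury and Paz~\cite{CKP} gave the first natural examples,
among them vertex cover and coloring. They place $k^2$ input bits between two
rows of $k$ vertices, and compare row addresses across a cut of only
$O(\log k)$ edges. This idea has roots in work of G\"o\"os and
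Suomela~\cite{GS} and of Abboud, Censor-Hillel and Khoury~\cite{ACK}.
Bachrach et al.~\cite{BCDELP} extended the list to minimum dominating set
(MDS), Hamiltonian path and cycle, minimum 2-edge-connected spanning subgraph
(2-ECSS), Steiner tree and weighted max-cut. Later lower bounds for power
graphs~\cite{BCMPP} and for message complexity~\cite{DPPPR} continue this line
of work. Esperet and Zeitoun~\cite{EZ} developed reductions of a related kind
for local certification.

The proofs in~\cite{BCDELP}, which are the simplest earlier ones we know,
build the comparison of addresses separately into three constructions. For
MDS, the analysis has three cases according to the number of row vertices
chosen, and the last case needs three further claims. For Hamiltonian path, a
graph with $\Theta(k\log k)$ gadgets is analyzed by nested inductions. For
max-cut, four claims determine the shape and weight of an optimal cut. The
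Steiner tree bound is deduced from the MDS construction.

\subsection{Our contributions and techniques}

\paragraph{One encoding.}
We write an address as a path. Two binary trees, joined at their leaves
according to Alice's input, form a layered graph whose paths spell exactly the
words of her set. Bob does the same. A vertex is colored by the position and
the value of the letter it spells, and Bob complements his values. A path
through both graphs then sees every color exactly when the two words are
equal.

\paragraph{Four reductions.}
It remains to express ``choose a path that sees every color'' in each target
problem. There are only $O(\log k)$ colors, so we can afford a constant number
of cut edges per color. The arcs of the layered graph never cost new vertices.
We obtain the following.
\begin{itemize}
\item MDS, directed and undirected Hamiltonian path and cycle, unweighted
2-ECSS, unweighted Steiner tree and weighted max-cut each require
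$\Omega(n^2/\log^2 n)$ rounds, even with randomization.
\end{itemize}
This contains every near-quadratic lower bound for exact computation
in~\cite{BCDELP} (Theorems 2.1--2.5, 2.7 and 2.8 there). The only result we
use without proof is the lower bound for set disjointness.

\paragraph{Borrowed ideas.}
The simulation framework is that of~\cite{PR,CKP}. Two trees joined at their
leaves are a classical way to build a nondeterministic branching program, in
the spirit of Lupanov~\cite{Lup}. Cliques with private neighbors are a
textbook device for dominating set~\cite{Cyg}. Our Hamiltonian graph is an
unweighted form of the Noon--Bean transformation for the generalized traveling
salesman problem~\cite{NB}. The passage from a quadratic $0/1$ objective to a
cut goes back to Hammer~\cite{Ham}. Vertex splitting and the use of terminals
to enforce a covering condition appear in Karp~\cite{Karp}. As
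in~\cite{BCDELP}, the bound for 2-ECSS comes from Hamiltonian cycle. Our
contribution is the rainbow path formulation, which lets these simple
reductions run with $O(k)$ vertices and a logarithmic cut.

\subsection{Preliminaries}

Round complexity is the worst case over connected graphs with at most $n$
vertices. In directed graphs, messages may cross an arc in both directions.
Randomized algorithms must be correct with probability at least $2/3$.

The value of a computed solution can be summed over a spanning tree in $O(n)$
rounds. An alleged Hamiltonian path or cycle can be gathered and checked in
$O(n)$ rounds as well. It therefore suffices to prove the lower bounds for the
decision problems.

\subsection{Communication Complexity}

Let $k=2^\ell$ with $\ell\ge2$. Alice holds a set $X\subseteq\{0,1\}^{2\ell}$
and Bob holds a set $Y\subseteq\{0,1\}^{2\ell}$, so the universe has $k^2$
elements. To decide whether $X\cap Y=\emptyset$ with error at most $1/3$, they
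must exchange $\Omega(k^2)$ bits, even if they share random
bits~\cite{KS,Raz}.

\subsection{Family of Lower Bound Graphs}

We need the following special case of the framework of~\cite{CKP}.

\begin{definition}\label{def:family}
Connected graphs $G_{X,Y}$, given for all $k$, $X$ and $Y$, form a
\emph{family of lower bound graphs} for a property $P$ if:
\begin{enumerate}
\item For each $k$ they have the same $n=\Theta(k)$ vertices, divided between
Alice and Bob in a fixed way.
\item The edges and weights among Alice's vertices depend only on $X$, and
those among Bob's vertices only on $Y$. The remaining edges, called the
\emph{cut edges}, and their weights are fixed, and there are $O(\log k)$ of
them.
\item $G_{X,Y}$ has property $P$ if and only if $X\cap Y\ne\emptyset$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:sim}
If such a family exists, then deciding $P$ requires $\Omega(n^2/\log^2n)$
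rounds.
\end{theorem}

\begin{proof}
Given a $T$-round algorithm, the players run it on their own vertices and
forward the messages on the cut edges. They learn whether $X\cap Y$ is empty
using $O(T\log k\log n)$ bits. Hence $T\log^2 n=\Omega(k^2)=\Omega(n^2)$.
\end{proof}

\section{Near Quadratic Exact Lower Bounds}

\subsection{Rainbow Paths}\label{sec:rainbow}

Let $m=4\ell$. We define a directed graph $R=R_{X,Y}$ with $m$ layers
$L_1,\dots,L_m$ and $m$ colors. Alice owns the first $2\ell$ layers and Bob
owns the rest.

\paragraph{The fixed graph construction:}
For a word $w\in\{0,1\}^{2\ell}$ and $1\le h\le2\ell$, let
\[
w[h]=\begin{cases}
w_1\cdots w_h & \text{if } h\le\ell,\\
w_h\cdots w_{2\ell} & \text{if } h>\ell.
\end{cases}
\]
The layer $L_h$ has one vertex for each possible value of $w[h]$. We denote
this vertex by $a_h(w)$ and give it the color $(h,w_h)$. For every $w$ and
every $h<2\ell$ with $h\ne\ell$, add the arc $a_h(w)\to a_{h+1}(w)$. Thus the
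first $\ell$ layers branch out as a tree of prefixes, and the next $\ell$
layers merge as a tree of suffixes, with both roots omitted.

Bob's vertices $b_h(w)\in L_{2\ell+h}$ and their arcs are defined in the same
way, except that $b_h(w)$ has color $(h,1-w_h)$. Finally, add all four arcs
from $L_{2\ell}$ to $L_{2\ell+1}$. There are $8k-8$ vertices, and every layer
has at least two. Each color occurs in exactly one layer of each player.

\paragraph{Adding the inputs:}
Add the arc $a_\ell(w)\to a_{\ell+1}(w)$ for each $w\in X$, and the arc
$b_\ell(w)\to b_{\ell+1}(w)$ for each $w\in Y$.

\medskip
A \emph{full path} is a path $v_1\to\dots\to v_m$ with $v_i\in L_i$. It is
\emph{rainbow} if every color occurs on it, or equivalently, if no color
repeats.

\begin{lemma}\label{lem:rainbow}
$R$ has a rainbow path if and only if $X\cap Y\ne\emptyset$.
\end{lemma}

\begin{proof}
A full path goes from $L_\ell$ to $L_{\ell+1}$ by the arc of some $w\in X$. A
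prefix has only one predecessor and a suffix has only one successor, so
Alice's part of the path is $a_1(w),\dots,a_{2\ell}(w)$. Likewise, Bob's part
is $b_1(w'),\dots,b_{2\ell}(w')$ for some $w'\in Y$. Every pair
$(w,w')\in X\times Y$ gives a full path. Its colors are $(h,w_h)$ and
$(h,1-w'_h)$ for $1\le h\le 2\ell$, and these are distinct exactly when
$w=w'$.
\end{proof}

The next observation serves only to show that our networks are connected.

\begin{lemma}\label{lem:conn}
If directions are ignored and the vertices of each color are merged into one,
then $R$ becomes 2-edge-connected.
\end{lemma}

\begin{proof}
For each $h\ne\ell$, counted modulo $2\ell$, the fixed arcs join both
$(h,0),(h,1)$ to both $(h+1,0),(h+1,1)$. This is a chain of 4-cycles
containing every color.
\end{proof}

In every reduction, each color $c$ gets two new vertices, called \emph{ports}:
Alice's $c_A$ and Bob's $c_B$. To \emph{attach the ports} is to join $c_A$ to
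all of Alice's vertices of color $c$, and $c_B$ to all of Bob's. We write
$R^+$ for $R$ together with Alice's vertex $s$, which has arcs to all of
$L_1$, and Bob's vertex $t$, which has arcs from all of $L_m$.

\subsection{Minimum Dominating Set}

\begin{theorem}\label{thm:mds}
In the \cgst{} model, $\Omega(n^2/\log^2n)$ rounds are needed to find a minimum
dominating set, and also to decide whether a dominating set of a given size
exists.
\end{theorem}

\paragraph{The family of lower bound graphs:}
Start from the vertices of $R$, with no edges.
\begin{itemize}
\item For each layer $L_i$, add a vertex $g_i$ and make $L_i\cup\{g_i\}$ a
clique.
\item For each $v\in L_i$ with $i<m$, add a vertex $\hat v$ adjacent to
$L_i\setminus\{v\}$ and to the out-neighbors of $v$ in $R$.
\item Attach the ports, and for each color $c$ add a path
$c_A\,p_c\,q_c\,c_B$ with two new inner vertices.
\end{itemize}

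\begin{lemma}\label{lem:mds}
Every dominating set has at least $2m$ vertices. One with exactly $2m$
vertices exists if and only if $R$ has a rainbow path.
\end{lemma}

\begin{proof}
The $m$ cliques and the $m$ four-vertex paths are disjoint. A dominating set
$D$ meets each of them, since it dominates every $g_i$ and every $p_c$.

Suppose $|D|=2m$. Then $D$ has one vertex in each of these sets and no others.
We may replace $g_i$ by a vertex of $L_i$, so let $v_i\in L_i$ be the vertex
of $D$ in the $i$-th clique. Only $v_{i+1}$ can dominate $\hat v_i$, so
$v_1,\dots,v_m$ is a full path. The vertex of $D$ in $c_A\,p_c\,q_c\,c_B$
dominates both $p_c$ and $q_c$, so it is one of them, and it misses one port.
Some $v_i$ must dominate that port, and this $v_i$ has color $c$. Hence the
path is rainbow.

Conversely, take a rainbow path $v_1,\dots,v_m$. It dominates the cliques. For
$v\in L_i$, it dominates $\hat v$ by $v_i$ if $v\neq v_i$, and by $v_{i+1}$
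otherwise. It also dominates one port of each color $c$. Adding the one of
$p_c,q_c$ that is next to the other port, for each $c$, gives a dominating set
of size $2m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mds}]
Give $g_i$ to the owner of $L_i$, $\hat v$ to the owner of $v$, $p_c$ to Alice
and $q_c$ to Bob. There are $\Theta(k)$ vertices. The cut edges are the $m$
edges $p_cq_c$ and the four edges that come from the arcs leaving $L_{2\ell}$.
The graph is connected by Lemma~\ref{lem:conn}: the ports connect the vertices
of each color, and the ends of an arc $u\to v$ are connected through the layer
of $u$ and $\hat u$. By Lemmas~\ref{lem:rainbow} and~\ref{lem:mds},
Theorem~\ref{thm:sim} applies.
\end{proof}

\subsection{Hamiltonian Path and Cycle, and 2-ECSS}

\begin{theorem}\label{thm:ham}
In the \cgst{} model, $\Omega(n^2/\log^2n)$ rounds are needed to find a
Hamiltonian path or cycle, or to decide whether one exists, in both directed
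and undirected graphs. The same bound holds for finding a minimum 2-ECSS, and
for deciding whether a 2-ECSS with a given number of edges exists.
\end{theorem}

\paragraph{Intuition for the construction:}
Each color becomes a directed cycle. Instead of visiting a vertex $v$ of $R$,
the Hamiltonian path enters the cycle just after $v$, walks all the way
around, and leaves from $v$. Visiting every vertex thus amounts to seeing
every color.

\paragraph{The family of lower bound graphs:}
The vertices are those of $R^+$ and the ports. For each color $c$, form a
directed cycle, the \emph{ring} of $c$, in the following order: Alice's
vertices of color $c$, then $c_A$, then Bob's vertices of color $c$, then
$c_B$. Let $\sigma(v)$ be the successor of $v$ on its ring, and put
$\sigma(t)=t$. For each arc $u\to v$ of $R^+$, add the arc $u\to\sigma(v)$,
called its \emph{jump}. Call the resulting directed graph $G$.

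\begin{lemma}\label{lem:ham}
$G$ has a Hamiltonian path if and only if $R$ has a rainbow path.
\end{lemma}

\begin{proof}
If $v_1,\dots,v_m$ is rainbow, then
\[
s\to\sigma(v_1)\rightsquigarrow v_1\to\sigma(v_2)\rightsquigarrow v_2\to
\dots\to\sigma(v_m)\rightsquigarrow v_m\to t
\]
is a Hamiltonian path, where each $\rightsquigarrow$ walks around one ring.

Conversely, a Hamiltonian path $Q$ starts at the source $s$ and ends at the
sink $t$. Let $F$ be the set of arcs of $R^+$ whose jumps $Q$ uses, and
consider a vertex $v$ of $R$. If $Q$ uses the ring arc $v\to\sigma(v)$, then
no arc of $F$ enters or leaves $v$. Otherwise $Q$ leaves $v$ by a jump and
enters $\sigma(v)$ by a jump, so exactly one arc of $F$ leaves $v$ and exactly
one enters it. Also, exactly one arc of $F$ leaves $s$. Since $R^+$ is
acyclic, $F$ is a single path from $s$ to $t$. As $Q$ must enter every ring by
a jump, this path sees every color.
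\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ham}]
Because of the ports, $\sigma(v)$ has the same owner as $v$ for each vertex
$v$ of $R$. The cut therefore consists of two arcs per ring and four jumps.
There are $\Theta(k)$ vertices, and $G$ is connected by Lemma~\ref{lem:conn}.
By Lemmas~\ref{lem:rainbow} and~\ref{lem:ham}, Theorem~\ref{thm:sim} gives the
bound for directed Hamiltonian path. For directed Hamiltonian cycle, add the
arc $t\to s$, which every Hamiltonian cycle must use.

For the undirected problems, replace each vertex $v$ of these two directed
graphs by a path $v^-v^0v^+$ with the same owner, and each arc $u\to v$ by the
edge $u^+v^-$. This triples the number of vertices and preserves the number of
cut edges. In the path version, the leaves $s^-$ and $t^+$ must be the two
ends. In both versions, $v^0$ has degree two, so each triple is traversed
consecutively. The other edges join a $+$ to a $-$, so all triples are
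traversed in the same direction. Hence Hamiltonian paths and cycles correspond
to the directed ones.

Finally, a 2-ECSS with $n$ edges is connected and has all degrees equal to
two, so it is the same thing as a Hamiltonian cycle. Our undirected graph for
the cycle problem is always a feasible 2-ECSS instance. Indeed, the rings and
the jumps between them form a 2-edge-connected graph by Lemma~\ref{lem:conn},
and the other six vertices form a path attached to it at both ends.
\end{proof}

\subsection{Minimum Steiner Tree}

\begin{theorem}\label{thm:steiner}
In the \cgst{} model, $\Omega(n^2/\log^2n)$ rounds are needed to find a minimum
Steiner tree, and also to decide whether a Steiner tree of a given size exists,
even in unweighted graphs.
\end{theorem}

\paragraph{The family of lower bound graphs:}
Take $R^+$ without directions, attach the ports, and add the edge $c_Ac_B$ for
each color $c$. The terminals are $s$, $t$ and the $2m$ ports.

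\begin{lemma}\label{lem:steiner}
Every Steiner tree has at least $3m+1$ edges. One with exactly $3m+1$ edges
exists if and only if $R$ has a rainbow path.
\end{lemma}

\begin{proof}
The pair $\{c_A,c_B\}$ is adjacent only to vertices of color $c$. So a Steiner
tree contains a vertex of each color as well as the $2m+2$ terminals, and it
has at least $3m+1$ edges.

If equality holds, the tree has exactly one vertex of each color. Its path
from $s$ to $t$ avoids the ports, since entering and leaving a pair
$\{c_A,c_B\}$ takes two vertices of color $c$. This path therefore lies in
$R^+$ and meets all $m$ layers. The tree has only $m$ vertices in $R$, so they
form a full path, and it is rainbow.

Conversely, a rainbow path extended to $s$ and $t$ has $m+1$ edges, and two
more edges per color connect the ports to it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:steiner}]
There are $\Theta(k)$ vertices and $m+4$ cut edges, and the graph is connected
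by Lemma~\ref{lem:conn}. By Lemmas~\ref{lem:rainbow} and~\ref{lem:steiner},
Theorem~\ref{thm:sim} applies.
\end{proof}

\subsection{Max-Cut}

\begin{theorem}\label{thm:cut}
In the \cgst{} model, $\Omega(n^2/\log^2n)$ rounds are needed to find a cut of
maximum weight, and also to decide whether a cut of a given weight exists, even
when the weights are positive integers of magnitude $O(n^2)$.
\end{theorem}

We pass through independent sets. Define a graph $H$ on the vertices of $R$
and the ports as follows. Make each layer a clique. Join $u\in L_i$ to
$v\in L_{i+1}$ when $u\to v$ is \emph{not} an arc. Attach the ports, and add
the edges $c_Ac_B$. Let $\alpha(H)$ be the size of a largest independent set.

\begin{lemma}\label{lem:is}
We have $\alpha(H)\le2m$, with equality if and only if $R$ has a rainbow path.
\end{lemma}

\begin{proof}
The layers and the pairs of ports partition $H$ into $2m$ cliques. One vertex
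from each layer gives an independent set exactly when these vertices form a
full path. A port of color $c$ can be added unless the path has color $c$ on
both players' sides, that is, unless $c$ repeats.
\end{proof}

\paragraph{The family of lower bound graphs:}
Let $N$ be the number of vertices of $H$, and let $d(v)\ge2$ be the degree of
$v$ in $H$. Give the edges of $H$ weight $1$, and add a path
$z_A\,z_1\,z_2\,z_3\,z_B$ of new vertices. Join each of Alice's vertices $v$
to $z_A$, and each of Bob's vertices $v$ to $z_B$, by an edge of weight
$d(v)-1$. The four edges of the path have weights
\[
3N^2-d_A,\qquad 3N^2,\qquad 3N^2,\qquad 3N^2-d_B,
\]
where $d_A$ and $d_B$ are the sums of $d(v)$ over Alice's and Bob's vertices
of $H$.

\begin{lemma}\label{lem:cut}
The maximum weight of a cut is $12N^2-N+\alpha(H)$.
\end{lemma}

\begin{proof}
Each edge of the path weighs at least $2N^2$, while the edges off the path
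weigh at most $3|E(H)|<2N^2$ in total. So a maximum cut contains the whole
path, and it has $z_A$ and $z_B$ on the same side. Let $S$ be the set of
vertices of $H$ on that side, and let $e(S)$ be the number of edges of $H$
inside $S$. Such a cut has weight
\[
\Bigl(12N^2-\sum_v d(v)\Bigr)+\Bigl(\sum_{v\in S}d(v)-2e(S)\Bigr)
+\sum_{v\notin S}\bigl(d(v)-1\bigr)=12N^2-N+|S|-2e(S).
\]
Deleting one end of each edge inside $S$ shows that
$|S|-2e(S)\le\alpha(H)$, and a largest independent set attains equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cut}]
Give $z_A,z_1,z_2$ to Alice and $z_3,z_B$ to Bob. The graph is connected and
has $\Theta(k)$ vertices. All arcs from $L_{2\ell}$ to $L_{2\ell+1}$ are
present in $R$, so the only edges between the players are $z_2z_3$ and the $m$
edges $c_Ac_B$. In particular, both players know the degrees, and hence the
weights, on their own sides. By Lemmas~\ref{lem:rainbow}, \ref{lem:is}
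and~\ref{lem:cut}, the maximum cut weighs $12N^2-N+2m$ if
$X\cap Y\neq\emptyset$, and less otherwise. Apply Theorem~\ref{thm:sim}.
\end{proof}

\section{Discussion}

Binary words appear only in Section~\ref{sec:rainbow}. The reductions need
just a layered graph with $O(k)$ vertices, as many colors as layers, and the
stated division between the players. The gain for Hamiltonicity comes from
sharing prefixes and suffixes: the $k$ addresses of a row take $O(k)$ vertices
rather than $\Theta(k\log k)$.

We have not treated the other results of~\cite{BCDELP}, on bounded-degree
graphs, on approximation and on the limits of the framework. For the problems
considered here, a polylogarithmic gap remains between our lower bound and the
cost of gathering the whole graph.

\end{document}
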